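\documentclass[a4paper,11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Av}{Av}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{An Elementary Proof of the Free Energy Formula for the Quantum Sherrington-Kirkpatrick Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
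Adhikari and Brennecke expressed the free energy of the Sherrington-Kirkpatrick model in a transverse field, at every temperature, as the $d\to\infty$ limit of Parisi formulas for $\bR^d$-valued spins. We give a short, self-contained proof of their theorem. The reduction to finite dimensions takes two applications of Jensen's inequality and needs no information about the spin paths. The finite dimensional formula, which they quote from Panchenko, is derived here by Gaussian integration by parts and a martingale argument. We use neither Ghirlanda-Guerra identities, nor ultrametricity, nor Ruelle probability cascades.
\end{abstract}

\section{Introduction}

The quantum Sherrington-Kirkpatrick (SK) model describes $N$ spins $\frac12$ through the Hamiltonian
\[
H_N=\frac{\beta}{\sqrt N}\sum_{1\le i,j\le N}g_{ij}\sigma_i^z\sigma_j^z+h\sum_{i=1}^N\sigma_i^x
\]
on $\bigotimes_{i=1}^N\mathbb C^2$. Here $\sigma_i^x,\sigma_i^z$ are Pauli matrices acting on the $i$-th factor, the $g_{ij}$ are i.i.d.\ standard Gaussians, and $\beta,h>0$ are the inverse temperature and the transverse field. We are interested in the limit of $N^{-1}\bE\log\tr e^{H_N}$.

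For $h=0$, this limit is given by the Parisi formula. Guerra \cite{Gue} proved the upper bound and Talagrand \cite{Tal} the lower bound. Panchenko later obtained the lower bound from the cavity scheme of Aizenman-Sims-Starr \cite{ASS} and his ultrametricity theorem \cite{Pan1}, and extended the formula to vector spins in \cite{Pan2,Pan3}. The extension also needs a synchronization theorem for overlap matrices and a delicate treatment of constraints on the self-overlap, which H.-B. Chen \cite{Che} replaced by a correction term. Recently, Aronow-Lopatto \cite{AL} found a different proof for the zero-field SK model, based on the Brascamp-Lieb inequality and spin-flip symmetry. For subsequent work on multi-species and vector spins, see \cite{BM,CHI}.

For $h>0$, Crawford \cite{Cr} proved that the limit exists, and Leschke-Rothlauf-Ruder-Spitzer \cite{LRRS} identified it at high temperature. Adhikari-Brennecke \cite{AB} obtained a formula for all $\beta$. They control the Fourier tails of the spin paths by counting flips, discard the paths with too many flips, interpolate to a finite dimensional model, and apply \cite{Pan3}. Manai-Warzel \cite{MW} removed the limit over the dimension from the formula and treated mixed even $p$-spin interactions. They also proceed by approximation from the formulas for vector spins.

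The goal of this note is a direct proof of the theorem of \cite{AB}. It has two independent parts. Section \ref{sec:red} replaces the approximation argument of \cite{AB} by one short lemma. A reader who takes Panchenko's theorem as given, as is done in \cite{AB}, can stop there. Section \ref{sec:fin} proves that theorem for the models at hand, so that no result on spin glasses has to be quoted. Its main step, Lemma \ref{lm:overlap}, shows that a weak random field with many levels makes the overlap of two replicas almost a deterministic function of the level at which they separate.

Several ideas in Section \ref{sec:fin} are borrowed. The upper bound is Guerra's, in the form of \cite{Pan3}, and the lower bound follows the cavity scheme \cite{ASS}. Tying the overlap to an auxiliary hierarchy with equal weights is an idea of Mourrat \cite{Mou}, who deduces this property from ultrametricity; see also \cite{EK}. Closest to our strategy is the proof of the M\'ezard-Parisi formula for diluted Ising models in \cite{OAI}. It also works with nested averages and their tilted laws, and avoids ultrametricity by concentrating the perturbation and averaging over levels. Our covariance estimate is a discrete relative of the one in stochastic localization \cite{Eld}, and perturbations that concentrate the self-overlap appear in \cite{Che}. What we add are the reduction in Lemma \ref{lm:red}, the short proof of Lemma \ref{lm:overlap}, and the use of a quadratic penalty to reach a prescribed self-overlap while adding one spin at a time.

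\section{Path Integral Formulation and Main Result}

Let $\Omega\subset L^2([0;1])$ be the set of $\{-1,1\}$-valued c\`adl\`ag paths. Let $\cP$ be the law of a path that starts from a uniform sign and flips at rate $h$, conditioned to end where it started. The path integral representation (see \cite{Cr,LRRS}) reads $\tr e^{H_N}=(2\cosh h)^N\cZ_N$, where
\[
\cZ_N=\int_{\Omega^N}d\cP^{\otimes N}(\sigma)\,e^{\cH_N(\sigma)},\qquad
\cH_N(\sigma)=\frac{\beta}{\sqrt N}\sum_{1\le i,j\le N}g_{ij}\la\sigma_i,\sigma_j\ra_2 .
\]
The theorem concerns $F_N=N^{-1}\bE\log\cZ_N$.

We recall the Parisi functional from \cite{AB}. Throughout, $\|\cdot\|$ is the Hilbert-Schmidt norm. For an operator $\rho\ge0$ on $L^2([0;1])$ with $\tr\rho\le1$, let $\Pi_\rho$ be the set of left-continuous, non-decreasing, operator-valued paths $\pi$ on $[0;1]$ with $\pi(0)=0$ and $\pi(1)=\rho$. A discrete path is given by
\[
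0=m_{-1}\le m_0\le\dots\le m_r=1,\qquad 0=\gamma_0\le\gamma_1\le\dots\le\gamma_r=\rho,
\]
and equals $\gamma_j$ on $(m_{j-1};m_j]$. Let $X_1,\dots,X_r$ be independent centered Gaussian vectors in $L^2([0;1])$ with covariances $2(\gamma_j-\gamma_{j-1})$. For a bounded self-adjoint operator $\lambda$, set
\[
Y_r=\log\int_\Omega d\cP(\tau)\exp\Big(\beta\sum_{j=1}^r\la\tau,X_j\ra_2+\la\tau,\lambda\tau\ra_2\Big)
\]
and
\begin{equation}\label{eq:rec}
Y_j=\frac1{m_j}\log\bE_{j+1}e^{m_jY_{j+1}},\qquad j=r-1,\dots,0.
\end{equation}
Here $\bE_{j+1}$ integrates over $X_{j+1}$, and $Y_j=\bE_{j+1}Y_{j+1}$ if $m_j=0$. With $\Phi(\pi,\lambda)=Y_0$, define
\[
\cF(\rho,\pi,\lambda)=\Phi(\pi,\lambda)-\tr\lambda\rho-\Theta(\pi),\qquad
\Theta(\pi)=\frac{\beta^2}2\Big(\|\rho\|^2-\int_0^1dt\,\|\pi(t)\|^2\Big).
\]
On other paths, $\cF$ is defined by continuous extension in $L^1$ (see the end of Appendix \ref{app}). Infima over $\Pi_\rho$ may therefore be taken over discrete paths.

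Finally, let $P_d$ be the orthogonal projection onto the span $\cV^d$ of the first $d$ elements of the Fourier basis $1,\sqrt2\sin(2\pi t),\sqrt2\cos(2\pi t),\dots$. Let $\Gamma^d$ be the closed convex hull of $\{|P_d\tau\ra\la P_d\tau|:\tau\in\Omega\}$, and let $\cL_s^d$ be the set of self-adjoint $\lambda$ with $\lambda=P_d\lambda P_d$.

\begin{theorem}[Adhikari-Brennecke]\label{thm:main}
For all $\beta>0$ and $h>0$, both limits below exist and
\[
\lim_{N\to\infty}\frac1N\bE\log\cZ_N=\lim_{d\to\infty}\sup_{\rho\in\Gamma^d}\Big[\inf_{\pi\in\Pi_\rho,\,\lambda\in\cL_s^d}\cF(\rho,\pi,\lambda)\Big].
\]
\end{theorem}

We quote two textbook facts. The first is that the matrix $G=(g_{ij})_{i,j\le N}$ satisfies $\bE\|G\|_{\rm op}^2\le CN$ \cite[Section 4.4]{Ver}. The second is Gaussian concentration \cite[Theorem 5.5]{BLM}: an $L$-Lipschitz function $f$ of a standard Gaussian vector satisfies
\begin{equation}\label{eq:conc}
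\log\bE e^{s(f-\bE f)}\le s^2L^2/2\qquad(s\in\bR).
\end{equation}

\section{Finite Dimensional Reduction and Proof of Theorem \ref{thm:main}}\label{sec:red}

Let $\cH_N^d(\sigma)=\cH_N(P_d\sigma_1,\dots,P_d\sigma_N)$, and define $\cZ_N^d$ and $F_N^d$ with $\cH_N^d$ in place of $\cH_N$.

\begin{lemma}\label{lm:red}
We have $\lim_{d\to\infty}\sup_N|F_N-F_N^d|=0$.
\end{lemma}

\begin{proof}
Put $\Lambda=\beta\|G\|_{\rm op}/\sqrt N$ and $t_d(\tau)=\|\tau-P_d\tau\|_2^2$. Expanding in an orthonormal basis gives $|\cH_N(x)|\le\Lambda\sum_i\|x_i\|_2^2$ for all $x_1,\dots,x_N\in L^2([0;1])$. By orthogonality, $\cH_N-\cH_N^d$ is $\cH_N$ evaluated at $x_i=\sigma_i-P_d\sigma_i$. Hence, on $\Omega^N$,
\[
|\cH_N|\le\Lambda N,\qquad|\cH_N^d|\le\Lambda N,\qquad|\cH_N-\cH_N^d|\le\Lambda T,\quad\text{where }T=\sum_{i=1}^Nt_d(\sigma_i).
\]
Let $\la\cdot\ra$ be the Gibbs expectation of either Hamiltonian. Its density with respect to $\cP^{\otimes N}$ is at most $e^{2\Lambda N}$, so for $s>0$ Jensen's inequality gives
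\[
s\la T\ra\le\log\la e^{sT}\ra\le2\Lambda N+N\log\int d\cP\,e^{st_d}.
\]
Again by Jensen's inequality, $\log\cZ_N-\log\cZ_N^d$ lies between the two Gibbs expectations of $\cH_N-\cH_N^d$. Therefore
\[
|F_N-F_N^d|\le\frac1s\Big(2\,\bE\Lambda^2+\bE\Lambda\cdot\log\int d\cP\,e^{st_d}\Big).
\]
The moments of $\Lambda$ that appear are bounded uniformly in $N$. Since $0\le t_d\le1$ and $t_d\to0$ pointwise, the logarithm tends to zero as $d\to\infty$. Now let $s\to\infty$.
\end{proof}

For $\rho\in\Gamma^d$, write $I_d(\rho)$ for the infimum in Theorem \ref{thm:main}.

\begin{proposition}\label{prop:fin}
For every $d$, we have $\lim_{N\to\infty}F_N^d=\sup_{\rho\in\Gamma^d}I_d(\rho)$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lm:red} and Proposition \ref{prop:fin}, the numbers $\liminf_NF_N$ and $\limsup_NF_N$ are both within $\sup_N|F_N-F_N^d|\to0$ of $\sup_{\Gamma^d}I_d$. So they coincide, and $\sup_{\Gamma^d}I_d$ converges to their common value.
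\end{proof}

Proposition \ref{prop:fin} is the case of \cite[Theorem 1]{Pan3} that is used in \cite{AB}. The next section proves it from scratch.

\section{Free Energy of the Finite Dimensional Models}\label{sec:fin}

Fix $d$, identify $\cV^d$ with $\bR^d$, and let $\mu$ be the law of $P_d\tau$ under $\cP$. Spins now take values in $P_d\Omega$, a subset of the unit ball, and we write $\cH_N$ for $\cH_N^d$. For $x,x'\in(\bR^d)^N$, set
\[
Q(x,x')=\frac1N\sum_{i=1}^Nx_ix_i'^{\,T},\qquad R(x)=Q(x,x).
\]
Then $\|Q(x,x')\|\le|x||x'|/N$, the self-overlap $R=R(\sigma)$ lies in the compact set $\Gamma^d$, and $\bE\cH_N(\sigma)\cH_N(\sigma')=N\beta^2\|Q(\sigma,\sigma')\|^2$. If $\rho\in\Gamma^d$, every operator $0\le\gamma\le\rho$ vanishes on $(\cV^d)^\perp$. So in the definition of $I_d(\rho)$, the $\gamma_j$ and $\lambda$ are $d\times d$ matrices, the $X_j$ lie in $\bR^d$, and $\cP$ may be replaced by $\mu$. Constants $C$ depend only on $\beta$ and $d$.

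\subsection{Nested averages}

We apply the recursion \eqref{eq:rec} to whole systems. Fix $(m_j)$, put $w_j=m_j-m_{j-1}$, and let $\nu$ be a finite nonzero measure on a space of configurations. An \emph{energy} is a function
\[
U(\sigma)=u(\sigma)+\sum_{j=1}^rz_j\cdot\phi_j(\sigma),
\]
where $u,\phi_j$ are bounded and $z_1,\dots,z_r$ are independent, finite dimensional, standard Gaussian vectors. We call $u$ its mean and say that $z_j$ is at level $j$. Its covariance up to level $j$ is $\sum_{k\le j}\phi_k(\sigma)\cdot\phi_k(\sigma')$.

Starting from $Y_r=\log\int d\nu\,e^U$, define $Y_j$ by \eqref{eq:rec}, with $\bE_{j+1}$ integrating over $z_{j+1}$, and put $\Psi(U)=Y_0$. Clearly, $\Psi$ is monotone in $u$ and in $\nu$, and additive over independent systems.

The \emph{Gibbs law} of $U$ draws $z_1,\dots,z_r$ in turn, with densities $e^{m_{j-1}(Y_j-Y_{j-1})}$ relative to their Gaussian laws, and then draws $\sigma$ with density $e^{U-Y_r}$ relative to $\nu$. We write $\la\cdot\ra$ for its expectation, and $\la\cdot\ra_j$, $\Var_j$ for the expectation and variance given $z_1,\dots,z_j$. The replica $\sigma^j$ is a copy of $\sigma$ that is conditionally independent of it given $z_1,\dots,z_j$. The following standard identities are proved in Appendix \ref{app}.

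\begin{lemma}\label{lm:calc}
\emph{(a)} If $U$ is replaced by $U+\theta W$ for an energy $W$, then $\partial_\theta Y_j=\la W\ra_j$ and $\partial_\theta^2Y_j\ge m_j\Var_jW$.

\emph{(b)} Let $1\le j\le r$, let $e$ be a vector, and let $f$ be a bounded function of $\sigma$ or an affine function of $z_j$. Then
\[
\la(e\cdot z_j)f\ra_{j-1}=\Big\la e\cdot\nabla_{z_j}f+f\Big(e\cdot\phi_j-\sum_{k=j}^rw_k\la e\cdot\phi_j\ra_k\Big)\Big\ra_{j-1}.
\]

\emph{(c)} Let $B,V_0,V_1$ be independent energies. Let $v_0,v_1$ be the means of $V_0,V_1$, and let $c_j$ be the covariance of $V_1$ minus that of $V_0$, both up to level $j$. Put $V_t=tv_1+(1-t)v_0+\sqrt t\,(V_1-v_1)+\sqrt{1-t}\,(V_0-v_0)$. Then, under the Gibbs law of $B+V_t$,
\begin{equation}\label{eq:interp}
\partial_t\Psi(B+V_t)=\Big\la v_1(\sigma)-v_0(\sigma)+\frac12c_r(\sigma,\sigma)-\frac12\sum_{j=1}^rw_jc_j(\sigma,\sigma^j)\Big\ra.
\end{equation}
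\end{lemma}

By (c), $\Psi$ depends only on the mean and the covariances. Moreover, adding an independent energy $V$ changes $\Psi$ by at most $\sup_\sigma|\bE V(\sigma)|+\sup_\sigma\Var V(\sigma)$.

We always place the couplings $g_{ij}$ at level $1$. For $\nu=\mu^{\otimes N}$ restricted to a set $S$, with partition function $\cZ(S)$, this gives $\Psi(\cH_N)=m_0^{-1}\log\bE\,\cZ(S)^{m_0}$. Since $\log\cZ(S)$ is $\beta\sqrt N$-Lipschitz in $(g_{ij})$, Jensen's inequality and \eqref{eq:conc} yield
\begin{equation}\label{eq:quenched}
0\le\Psi(\cH_N)-\bE\log\cZ(S)\le m_0\beta^2N/2.
\end{equation}
To a discrete path $\pi$ we associate the spin-independent energy
\[
y_\pi=\beta\sum_{j=1}^r\big(\|\gamma_j\|^2-\|\gamma_{j-1}\|^2\big)^{1/2}y_j,
\]
with a new standard Gaussian $y_j$ at level $j$. Its variance up to level $j$ is $\beta^2\|\gamma_j\|^2$. By \eqref{eq:interp}, adding $sy_\pi$ increases $\Psi$ by $s^2\Theta(\pi)$.

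\subsection{The upper bound}

Fix $\rho\in\Gamma^d$, a discrete $\pi\in\Pi_\rho$ and $\lambda\in\cL_s^d$, and restrict $\mu^{\otimes N}$ to $S=\{\|R-\rho\|<\eps\}$. Apply \eqref{eq:interp} with
\[
B=0,\qquad V_1=\cH_N+\sqrt N\,y_\pi,\qquad V_0=\beta\sum_{i=1}^N\sum_{j=1}^r\sigma_i\cdot X_{j,i},
\]
where the $X_{j,i}$ are independent copies of $X_j$ at level $j$. Here $c_j=N\beta^2\|Q-\gamma_j\|^2\ge0$, so $\Psi(V_1)\le\Psi(V_0)+N\beta^2\eps^2/2$. To bound $\Psi(V_0)$, we add $N\tr\lambda(R-\rho)+N\eps\|\lambda\|$, which is non-negative on $S$, and then drop the restriction to $S$. The system factorizes over the sites, and with \eqref{eq:quenched} we obtain
\begin{equation}\label{eq:guerra}
N^{-1}\bE\log\cZ(S)\le\cF(\rho,\pi,\lambda)+\eps\|\lambda\|+\beta^2\eps^2/2.
\end{equation}

Let $b>\sup_{\Gamma^d}I_d$. For each $\rho\in\Gamma^d$, choose $\pi,\lambda,\eps$ such that the r.h.s.\ of \eqref{eq:guerra} is below $b$. Finitely many of the resulting balls, say $n$, cover $\Gamma^d$. Let $S_k$ be the corresponding sets of configurations, omitting those of measure zero. By \eqref{eq:conc},
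\[
NF_N^d\le\log n+\bE\max_k\log\cZ(S_k)\le\log n+Nb+\beta\sqrt{2N\log n}.
\]
Hence $\limsup_NF_N^d\le\sup_{\Gamma^d}I_d$.

\subsection{The overlap under a weak field}

From now on, $r\ge2$, $w=1/(r+1)$ and $m_j=(j+1)w$, so that all $w_j$ equal $w$. Fix $\eps\in(0;1)$. Let $a=(a_0,\dots,a_r)$ range over the $d\times d$ matrices whose entries differ from those of $\eps\,\mathrm{Id}$ by at most $\eps/(2d)$, and let $\Av$ be the uniform average over $a$. Note that $\|a_j\|_{\rm op}\le2\eps$ and $\|a_j^{-1}\|_{\rm op}\le2/\eps$. With new standard Gaussian vectors $z_{j,i}\in\bR^d$ at level $j$, define
\[
p_N(\sigma)=\sum_{i=1}^N\Big(\sigma_i\cdot a_0\sigma_i+\sum_{j=1}^rz_{j,i}\cdot a_j\sigma_i\Big).
\]
Adding $p_N$ to an independent energy changes $\Psi$ by at most $6r\eps N$.

\begin{lemma}\label{lm:overlap}
For each $N$, take any energy that does not depend on $a$ and is independent of $p_N$, and add $p_N$ to it. Under the resulting Gibbs law, with $\nu=\mu^{\otimes N}$, put
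\[
M_j=\la\sigma\ra_j,\qquad\gamma_0=0,\qquad\gamma_j=\la R(M_j)\ra\quad(0<j<r),\qquad\gamma_r=\la R\ra.
\]
Then $\gamma_0\le\dots\le\gamma_r$, and
\[
\Delta_N=\big\la\|R-\gamma_r\|\big\ra+w\sum_{j=1}^r\big\la\|Q(\sigma,\sigma^j)-\gamma_j\|\big\ra
\]
satisfies $\limsup_{N\to\infty}\Av\Delta_N\le Cw^{1/4}$.
\end{lemma}

\begin{proof}
Write $q_j=R(M_j)$. The sequence $M_0,\dots,M_r,\sigma$ is a martingale bounded by $\sqrt N$. In particular,
\begin{equation}\label{eq:mart}
\la q_{j+1}\ra_j-q_j=\la R(M_{j+1}-M_j)\ra_j\ge0
\end{equation}
and $\la R\ra_r\ge q_r$, so the $\gamma_j$ increase. Also, the numbers $\delta_j=N^{-1}\la|M_{j+1}-M_j|^2\ra$ satisfy $\sum_{j<r}\delta_j\le1$. We bound the error at level $j$ in terms of $\delta_j$, in two steps.

\smallskip
\emph{Step 1: $q_j$ is close to $\gamma_j$.} Call a random matrix $W$ concentrated if $\Av\la\|W-\la W\ra\|\ra\to0$ as $N\to\infty$. This property is preserved by sums, by conditional expectations, and by multiplication with bounded matrices that depend only on $a$.

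We have $p_N=N\sum_{j=0}^r\tr a_j^TW_j$, where $W_0=R$ and $W_j=N^{-1}\sum_iz_{j,i}\sigma_i^T$. Lemma \ref{lm:calc}(b), with $f$ a coordinate of $\sigma$, gives for $1\le j\le r$
\[
\la W_j\ra_{j-1}=a_jA_j,\qquad A_j=\Big\la R-w\sum_{k=j}^rq_k\Big\ra_{j-1}.
\]
By Lemma \ref{lm:calc}(a), the derivative of $\Psi$ in an entry of $a_j$ is the corresponding entry of $N\la W_j\ra$, so it is at most $4N$ in absolute value. The second derivative is at least $wN^2$ times the variance of that entry of $W_j$. Integrating over the entry of $a_j$, whose range has length $\eps/d$, shows that the average of this variance is at most $8d/(\eps wN)$.

Thus all $W_j$ are concentrated, and hence so are $A_1,\dots,A_r$ and $A_{r+1}:=R$. It follows that
\[
\la q_j\ra_{j-1}=w^{-1}\big(\la A_{j+1}\ra_{j-1}-A_j\big)
\]
is concentrated for $1\le j\le r$. By \eqref{eq:mart}, $q_j$ differs from the concentrated matrix $\la q_{j+1}\ra_j$ by a matrix whose expected norm is at most $\delta_j$. Therefore
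\begin{equation}\label{eq:step1}
\la\|R-\gamma_r\|\ra=o(1),\qquad\la\|q_j-\gamma_j\|\ra\le2\delta_j+o(1)\quad(0<j<r),
\end{equation}
where $o(1)$ stands for terms whose average over $a$ tends to zero.

\smallskip
\emph{Step 2: $Q(\sigma,\sigma^j)$ is close to $q_j$.} Let $0<j<r$ and $N\ge4/\eps^2$, and condition on the first $j$ levels. Let $\kappa\le N$ be the largest eigenvalue of the conditional covariance matrix of $\sigma\in\bR^{dN}$, and let $v=(v_1,\dots,v_N)$ be a unit eigenvector for $\kappa$. Put $e_i=(a_{j+1}^T)^{-1}v_i$, so that $\sum_ie_i\cdot a_{j+1}\sigma_i=v\cdot\sigma$ and $|e|^2\le4/\eps^2\le N$. Consider the centered variables
\[
\xi=v\cdot(\sigma-M_j),\qquad\zeta=\sum_{i=1}^Ne_i\cdot\big(z_{j+1,i}-\la z_{j+1,i}\ra_j\big).
\]
We apply Lemma \ref{lm:calc}(b) at level $j+1$, first with $f=\xi$ and then with $f=\zeta$. Since $\sum_{k>j}w=1-m_j$ and $\zeta$ depends only on the first $j+1$ levels, we get
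\[
\la\zeta\xi\ra_j=\kappa-w\sum_{k>j}\big\la\la\xi\ra_k^2\big\ra_j\in[m_j\kappa;\kappa],\qquad
\la\zeta^2\ra_j=|e|^2+m_j\la\zeta\xi\ra_j\le2N.
\]
Also $\la\zeta\xi\ra_j=\la\zeta\,v\cdot(M_{j+1}-M_j)\ra_j$, so Cauchy-Schwarz gives
\[
m_j^2\kappa^2\le2N\la|M_{j+1}-M_j|^2\ra_j,\qquad\text{and hence}\qquad\la(\kappa/N)^2\ra\le2\delta_j/m_j^2.
\]
Now write $Q(\sigma,\sigma^j)-q_j=Q(\sigma-M_j,\sigma^j)+Q(M_j,\sigma^j-M_j)$. By conditional independence and the definition of $\kappa$, each of the two terms has conditional mean square norm at most $d\kappa/N$. Thus
\begin{equation}\label{eq:step2}
\la\|Q(\sigma,\sigma^j)-q_j\|\ra\le C\delta_j^{1/4}m_j^{-1/2}.
\end{equation}

\smallskip
Finally, we add \eqref{eq:step1} and \eqref{eq:step2}, use $\delta_j\le\delta_j^{1/4}m_j^{-1/2}$, and bound the term $j=r$ of the sum in $\Delta_N$ by $2w$. By H\"older's inequality,
\[
\Delta_N\le o(1)+2w+C\Big(w\sum_{j<r}\delta_j\Big)^{1/4}\Big(w\sum_{j<r}m_j^{-2/3}\Big)^{3/4}\le o(1)+Cw^{1/4},
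\]
because the last sum, multiplied by $w$, is at most $\int_0^1dx\,x^{-2/3}=3$.
\end{proof}

\subsection{The lower bound}

Fix $\rho\in\Gamma^d$ with $I_d(\rho)>-\infty$, and let $K\ge1$. Instead of constraining the self-overlap, we penalize it and consider
\[
U_N=\cH_N-NK\|R-\rho\|^2+p_N,\qquad\psi_N=\Psi(U_N).
\]
The penalty is non-positive, so \eqref{eq:quenched} gives
\begin{equation}\label{eq:psi}
\psi_N/N\le F_N^d+\beta^2w/2+6r\eps.
\end{equation}
We will bound $\psi_{N+1}-\psi_N$ from below by interpolating for a single additional spin $\tau$. The part common to both systems is
\[
B=\sqrt{N/(N+1)}\;\cH_N-NK\|R-\rho\|^2+p_N.
\]
Let $\gamma_j$ and $\Delta_N$ be as in Lemma \ref{lm:overlap} for the Gibbs law of $B$, and put $\rho'=\gamma_r\in\Gamma^d$.

We first move the endpoint of this path to $\rho$. Write $\gamma_j=\sqrt{\rho'}\,b_j\sqrt{\rho'}$ with $0=b_0\le\dots\le b_r=\mathrm{Id}$. For $j<r$, the matrix $b_j$ is obtained by conjugating $\gamma_j$ with the pseudo-inverse of $\sqrt{\rho'}$. The matrices $\tilde\gamma_j=\sqrt\rho\,b_j\sqrt\rho$ define a path $\pi\in\Pi_\rho$, and
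\begin{equation}\label{eq:move}
\|\tilde\gamma_j-\gamma_j\|\le2\|\sqrt\rho-\sqrt{\rho'}\|.
\end{equation}
Let $X_j$ be the fields of $\pi$, and set $\lambda=-2K(\rho'-\rho)$.

On configurations $(\sigma,\tau)$, with $\nu=\mu^{\otimes(N+1)}$, define
\begin{align*}
V_1&=\frac\beta{\sqrt{N+1}}\Big(\sum_{i=1}^N(g_{i,N+1}+g_{N+1,i})\,\sigma_i\cdot\tau+g_{N+1,N+1}|\tau|^2\Big)+y_\pi+v_1,\\
V_0&=\frac{\cH_N'(\sigma)}{\sqrt{N+1}}+\beta\sum_{j=1}^r\tau\cdot X_j+v_0.
\end{align*}
Here $\cH_N'$ is an independent copy of $\cH_N$. With $R_+=(NR+\tau\tau^T)/(N+1)$, the means are
\begin{align*}
v_1&=NK\|R-\rho\|^2-(N+1)K\|R_+-\rho\|^2,\\
v_0&=K\|\rho'-\rho\|^2+\tr\lambda(\tau\tau^T-\rho).
\end{align*}
The energy $B+V_1$ is $U_{N+1}+y_\pi$ without the perturbation of the last spin. The energy $B+V_0$ has the same mean and covariances as the sum of $U_N$ and an independent one-spin system. Therefore
\begin{equation}\label{eq:ends}
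\begin{split}
\Psi(B+V_1)&\le\psi_{N+1}+\Theta(\pi)+6r\eps,\\
\Psi(B+V_0)&=\psi_N+\Phi(\pi,\lambda)-\tr\lambda\rho+K\|\rho'-\rho\|^2.
\end{split}
\end{equation}

We compare the two by \eqref{eq:interp}. Expanding the square in $v_1$ and computing the covariances, with $Q=Q(\sigma,\sigma')$, we find
\begin{align*}
v_1&=K\|R-\rho\|^2-2K\tr(R-\rho)(\tau\tau^T-\rho)+O(K/N),\\
c_j&=\beta^2\big(2\,\tau\cdot(Q-\tilde\gamma_j)\tau'+\|\tilde\gamma_j\|^2-\|Q\|^2\big)+O(1/N).
\end{align*}
By the choice of $\lambda$ and by \eqref{eq:move}, this implies
\[
|v_1-v_0|\le CK\big(\|R-\rho'\|+N^{-1}\big),\qquad
|c_j|\le C\big(\|Q-\gamma_j\|+\|\sqrt\rho-\sqrt{\rho'}\|+N^{-1}\big).
\]
The expectation in \eqref{eq:interp} refers to $B+V_t$, whereas $\Delta_N$ refers to $B$. But the mean and the variance of $V_t$ are bounded by $CK$, uniformly in $N$, $r$, $a$ and $t$. So Lemma \ref{lm:change}, together with the concavity of the square root, gives
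\[
|\partial_t\Psi(B+V_t)|\le C_K\big(\Delta_N^{1/2}+N^{-1}\big)+C\|\sqrt\rho-\sqrt{\rho'}\|,
\]
where $C_K$ depends only on $\beta$, $d$ and $K$. Combining this with \eqref{eq:ends} and $\cF(\rho,\pi,\lambda)\ge I_d(\rho)$, we arrive at
\[
\psi_{N+1}-\psi_N\ge I_d(\rho)-\eta_K-6r\eps-C_K\big(\Delta_N^{1/2}+N^{-1}\big),
\]
where
\[
\eta_K=\sup_{\rho''\in\Gamma^d}\Big(C\|\sqrt\rho-\sqrt{\rho''}\|-K\|\rho-\rho''\|^2\Big).
\]
Since the matrix square root is continuous and $\Gamma^d$ is bounded, $\eta_K\to0$ as $K\to\infty$.

Now average over $a$ and sum the increments. By Lemma \ref{lm:overlap} and \eqref{eq:psi},
\[
\liminf_{N\to\infty}F_N^d\ge I_d(\rho)-\eta_K-12r\eps-C_Kw^{1/8}-\beta^2w/2.
\]
Letting first $\eps\to0$, then $r\to\infty$ and then $K\to\infty$ yields $\liminf_NF_N^d\ge I_d(\rho)$. As $\rho$ was arbitrary, this completes the proof of Proposition \ref{prop:fin}.\qed

\appendix
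\section{Auxiliary Results}\label{app}

This appendix contains the computations for the Gibbs law of an energy $U$. Multiplying the densities in its definition shows that, given $z_1,\dots,z_j$, the variables $z_{j+1},\dots,z_r,\sigma$ have density
\begin{equation}\label{eq:density}
\exp\Big(U-m_jY_j-\sum_{k>j}w_kY_k\Big)
\end{equation}
relative to the product of the Gaussian laws and $\nu$. Since $u$ and the $\phi_j$ are bounded, the $Y_k$ are smooth and Lipschitz in the Gaussian variables. This justifies the differentiations and integrations by parts below.

\begin{proof}[Proof of Lemma \ref{lm:calc}]
(a) We have $\partial_\theta Y_r=\la W\ra_r$ and $\partial_\theta^2Y_r=\Var_rW$. Differentiating \eqref{eq:rec} gives
\[
\partial_\theta Y_j=\la\partial_\theta Y_{j+1}\ra_j,\qquad
\partial_\theta^2Y_j=\la\partial_\theta^2Y_{j+1}\ra_j+m_j\Var_j(\partial_\theta Y_{j+1}).
\]
Both claims follow by downward induction, using $m_{j+1}\ge m_j$ and the law of total variance.

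(b) Shifting $z_j$ by $\theta e$ adds $\theta\,e\cdot\phi_j$ to $U$. As in (a), we get $e\cdot\nabla_{z_j}Y_k=\la e\cdot\phi_j\ra_k$ for $k\ge j$. Now integrate by parts in $z_j$, using \eqref{eq:density} with $j-1$ in place of $j$.

(c) By (a), $\partial_t\Psi(B+V_t)=\la\partial_tV_t\ra$. A term $z_j\cdot\phi_j$ of $V_1$ enters $V_t$ with the factor $\sqrt t$. By (b), applied to each coordinate, it contributes
\[
\frac1{2\sqrt t}\la z_j\cdot\phi_j\ra=\frac12\Big\la|\phi_j(\sigma)|^2-\sum_{k=j}^rw_k\,\phi_j(\sigma)\cdot\phi_j(\sigma^k)\Big\ra.
\]
The terms of $V_0$ contribute in the same way with the opposite sign. Summing over $j$ gives \eqref{eq:interp}.
\end{proof}

\begin{lemma}\label{lm:change}
Let $B,V$ be independent energies with $|\bE V(\sigma)|\le L$ and $\Var V(\sigma)\le L$ for all $\sigma$. Let $\la\cdot\ra$ and $\la\cdot\ra'$ be the Gibbs expectations of $B$ and $B+V$. Then every function $f=f(\sigma,\sigma^j)$ with $0\le f\le2$ satisfies
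\[
\la f\ra'\le\sqrt2\,e^{20L}\la f\ra^{1/2}.
\]
\end{lemma}

\begin{proof}
Under the Gibbs law of $B$, the Gaussian variables in $V$ remain standard and independent of $\sigma$. Hence $\la e^{\pm8V}\ra\le e^{40L}$. Let $D_k$ be the change in $Y_k$ caused by adding $V$. By Lemma \ref{lm:calc}(a), $Y_k$ is convex along $B+\theta V$, so $D_k\ge\la V\ra_k$.

By \eqref{eq:density}, the relative density of the two laws of the pair of replicas, including their Gaussian variables, is $J_1J_2$. Here $J_1=\exp(V-\sum_{k\ge0}w_kD_k)$ is evaluated on the first replica and $J_2=\exp(V-m_jD_j-\sum_{k>j}w_kD_k)$ on the second. Each factor is at most $e^{V-\bar V}$, where $\bar V$ is a convex combination of the $\la V\ra_k$. By the inequalities of Cauchy-Schwarz and Jensen,
\[
\la J_i^4\ra\le\la e^{8V}\ra^{1/2}\la e^{-8V}\ra^{1/2}\le e^{40L}.
\]
Thus $\la f\ra'=\la fJ_1J_2\ra\le e^{20L}\la f^2\ra^{1/2}$, and it remains to use $f^2\le2f$.
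\end{proof}

We close with the continuity that defines $\cF$ on general paths. Let $\rho\in\Gamma^d$, and write two discrete paths $\pi,\pi'\in\Pi_\rho$ with a common sequence $(m_j)$. For the corresponding one-spin systems, $c_j=2\beta^2\,\tau\cdot(\gamma_j-\gamma_j')\tau'$ and $c_r=0$. So \eqref{eq:interp} gives
\[
|\Phi(\pi,\lambda)-\Phi(\pi',\lambda)|\le\beta^2\int_0^1dt\,\|\pi(t)-\pi'(t)\|.
\]
The same bound holds for $\Theta$, and discrete paths are dense in $\Pi_\rho$ for this distance by monotonicity.

\end{document}
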